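# A short proof of the limit theorem for in-sample density forecasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Mammen, Nielsen and Park (2015) found the limit distribution of backfitting estimators in a multiplicative density model with a seasonal factor. We give a short, self-contained proof of their theorem, including the identification and linearization results on which it rests. The estimating equations and their constraints are merged into one equation, whose linear part is the identity plus an integral operator with bounded kernel. To first order, the stochastic part of each estimator is then that of an ordinary one-dimensional kernel estimator. The argument needs fewer conditions on the support. It also gives global uniqueness and a smaller linearization error.

## 1. Introduction

In-sample density forecasting estimates the components of a structured density where data are available and uses them where data are not. A typical observation consists of an onset time $X$ and a delay $Y$, and is recorded only if the calendar time $X+Y$ has passed. Mammen, Martínez-Miranda and Nielsen (2015) treated a product of two components on a triangle. Lee, Mammen, Nielsen and Park (2015), henceforth LMNP, allowed general supports and a periodic factor in $X+Y$. Their main result, Theorems 3 and 4 of that paper, says that the three backfitting estimators are jointly asymptotically normal at the one-dimensional rate.

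Later work covers operational time (Lee et al., 2017) and calendar effects (Mammen et al., 2021). For two components on a triangle, Hiabu et al. (2016) avoid backfitting by reversing time, which leads to a different estimator. We know of no other proof of the LMNP theorem itself.

The original proof has three parts, and we shorten each. First, identification is obtained there through piecewise continuity and Cauchy's functional equation. We differentiate twice in the sense of distributions. This is the argument LMNP give for smooth components, and it turns out to need no smoothness. Second, following Yu, Park and Mammen (2008), LMNP apply the Newton–Kantorovich theorem to a random operator with six components. We compute the three scalar unknowns explicitly, which leaves one contraction. Third, their distribution theory removes boundary layers from the support, using three lemmas and a separate analysis of the seasonal component. We replace this by a single $L^1$ inequality, (A.7) below. It handles both bias and variance, for all three components at once.

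Several ingredients are borrowed. The use of Hilbert–Schmidt operators, and the principle that integrated stochastic terms are negligible, come from smooth backfitting; see Mammen, Linton and Nielsen (1999). The closest precedent for our inversion step is Carlier and Laborde (2020), who apply the Fredholm alternative in $L^2$ and then pass to $L^\infty$. Their theorem needs a density bounded below on a product space, so it does not cover our three functionally dependent variables. Duan, Lyu and Powell (2026) use a contraction for the related problem of matrix scaling. Hiabu et al. (2021) observe, for hazards, that only marginals of the pilot estimator need to be consistent. Uniqueness follows from the classical entropy argument; compare Csiszár (1975).

Sections 2 and 3 describe the model and the estimators, and Section 4 states the results. The proofs are in Appendices A.1–A.3. Appendices A.4 and A.5 matter only for irregular supports on which the local linear smoother degenerates.

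## 2. The model

Let $Z_i=(X_i,Y_i)$, $1\le i\le n$, be independent with density $f$. Estimation takes place on a Borel set $S\subset[0,1]^2$, which is the support of $f$ or a part of it. Fix $J>0$, and for $p=(x,y)$ put
$$
\pi_1(p)=x,\qquad \pi_2(p)=y,\qquad \pi_3(p)=J(x+y)-\lfloor J(x+y)\rfloor,\qquad S_j=\pi_j(S).
$$
We parametrize the level sets $\ell_j(u)=\{p\in\mathbb R^2:\pi_j(p)=u\}$, for $j=1,2,3$, by
$$
(u,t),\qquad (t,u),\qquad \bigl(t,(u+l)/J-t\bigr),\qquad t\in\mathbb R,\ l\in\mathbb Z .
$$
Integrals over $\ell_j(u)$ are taken with respect to $dt$, and summed over $l$ when $j=3$. The section $F_j(u)$ is the set of parameter values whose point lies in $S$. Define
$$
M_jg(u)=\int_{\ell_j(u)\cap S}g,\qquad f_{w,j}=M_jf .
$$
We identify a function $\delta_j$ on $S_j$ with the function $\delta_j\circ\pi_j$ on $S$. The model conditions are as follows.

**(B1)** On $S$ we have $f=f_1f_2f_3$. The $f_j$ are bounded away from zero and infinity, and $\int_{S_1}f_1=\int_{S_2}f_2=1$. The lengths $\operatorname{mes}F_j(u)$, $u\in S_j$, are bounded away from zero.

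**(B2)** If $\delta_j\in L^2(S_j)$ and $\delta_1+\delta_2+\delta_3=0$ a.e. on $S$, then each $\delta_j$ is a.e. constant.

In LMNP the bound on the lengths is part of the definition of $S$. They formulate their other geometric conditions for the support and apply them to $S$, which their Theorem 3 calls the support. We therefore read all of these as conditions on $S$. The next theorem shows that their (A1) and (A2) imply (B2).

**Theorem 1.** *Let $S_1$ and $S_2$ be intervals, and let ${}^{\circ}$ denote the interior. If $\pi_j(S^\circ)=S_j^\circ$ for $j=1,2$ and $\pi_3(S^\circ)=[0,1)$, then (B2) holds.*

Applied to the logarithms of the ratios of two normalized factorizations, this gives Theorems 1 and 2 of LMNP, without their conditions (A5) and (A6).

## 3. Methodology

Let $\hat f$ be a pilot estimator of $f$ on $S$, and put
$$
\vartheta=\int_Sf,\qquad \hat\vartheta=n^{-1}\sum_i1_S(Z_i),\qquad \rho=\hat\vartheta/\vartheta .
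$$
The LMNP estimators $\hat f_j$, together with constants $\hat\theta_j$, solve
$$
\begin{gathered}
M_j(\hat f_1\hat f_2\hat f_3)=\hat\theta_j\,M_j\hat f\quad\text{on }S_j,\quad j=1,2,3,\\
\int_{S_1}\hat f_1=\int_{S_2}\hat f_2=1,\qquad \int_S\hat f_1\hat f_2\hat f_3=\hat\vartheta .
\end{gathered}\tag{3.1}
$$

The limit theorem concerns the local linear pilot. For a kernel $K$ write $K_b=K(\cdot/b)/b$. Put $k(x,y)=K_{h_1}(x)K_{h_2}(y)$, $\mathbf a(x,y)=(1,x/h_1,y/h_2)^\top$ and $\mathbf e_1=(1,0,0)^\top$. For $p\in S$ define
$$
\mathbf A(p)=\int_S(\mathbf a\mathbf a^\top k)(q-p)\,dq,\qquad \mathbf v(p)=\mathbf A(p)^{-1}\mathbf e_1 .
$$
The pilot is
$$
\hat f(p)=n^{-1}\sum_i\mathcal K(p,Z_i),\qquad \mathcal K(p,q)=\mathbf v(p)^\top\mathbf a(q-p)\,k(q-p)\,1_S(q).\tag{3.2}
$$

## 4. Theoretical properties

Let $\hat\mu_j=M_j(\hat f-f)/f_{w,j}$. The linear approximation of LMNP is $\bar f_j=f_j(1+\bar\delta_j)$ and $\bar\theta_j=1+d_j$, where $(\bar\delta,d)$ solves
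$$
\begin{gathered}
M_j\{f\,(\delta_1+\delta_2+\delta_3)\}/f_{w,j}=d_j+\hat\mu_j\quad\text{on }S_j,\quad j=1,2,3,\\
\int_{S_1}f_1\delta_1=\int_{S_2}f_2\delta_2=\int_Sf\,(\delta_1+\delta_2+\delta_3)=0 .
\end{gathered}\tag{4.1}
$$
Throughout, $\|\cdot\|$ is the supremum over all points and all components, and $\|\cdot\|_1$ is the sum of the $L^1$ norms of the components. The letters $C$ and $c$ denote positive constants.

**Theorem 2.** *Assume (B1) and (B2). Let $\hat f$ be any bounded measurable function, and let $\hat\vartheta>0$. Then (4.1) has a unique bounded solution. There are constants $e_0,C>0$, depending only on the model, with the following property. If $\|\hat\mu\|\le e_0$, then (3.1) has exactly one solution with bounded nonnegative components, and*
$$
\max_j|\hat\theta_j-\rho\bar\theta_j|+\|\hat f_1-\bar f_1\|+\|\hat f_2-\bar f_2\|+\|\hat f_3-\rho\bar f_3\|\le C\|\hat\mu\|^2 .
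$$

**Remark 1.** If $S$ is the support of $f$, then $\rho=1$. Since $\|\hat\mu\|\le C\|\hat f-f\|$, we obtain Theorem 3 of LMNP. If $\vartheta<1$, the factor $\rho$, which does not appear there, is necessary. For example, $\hat f=f$ gives $\bar f_3=f_3$ but $\hat f_3=\rho f_3$. As $\rho-1=O_p(n^{-1/2})$, the factor does not affect the limit distribution.

For the limit distribution we use the pilot (3.2) and three more conditions.

**(B3)** Each $S_j$ is the union of a finite set and finitely many open intervals, called cells. For some $\alpha\in(0,1]$, we have $\operatorname{mes}[F_j(u)\triangle F_j(u')]\le C|u-u'|^\alpha$ whenever $u$ and $u'$ lie in one cell.

**(B4)** On $S$, the density $f$ agrees with a twice continuously differentiable function on the plane. The kernel $K$ is a symmetric Lipschitz probability density supported on $[-1,1]$, and $n^{1/5}h_j\to c_j>0$.

**(B5)** For large $n$ the matrix $\mathbf A$ is invertible on $S$, and at least one of the following holds:

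- (a) $\mathbf A(p)^{-1}$ is bounded uniformly in $p\in S$ and large $n$;
- (b) $\|\hat f-f\|=O_p(\varepsilon_n)$, where $\varepsilon_n=n^{-3/10}\sqrt{\log n}$.

Call the points of the cells *regular*. Put
$$
\nu_2=\int t^2K(t)\,dt,\qquad f^B=\tfrac12\nu_2\,(c_1^2\,\partial_x^2f+c_2^2\,\partial_y^2f),\qquad \mu_j^B=M_jf^B/f_{w,j},
$$
and let $\beta$ solve (4.1) with $\mu^B$ in place of $\hat\mu$. Finally, put
$$
\sigma_j^2(u)=f_{w,j}(u)^{-1}\int G_j^2,\qquad G_1=K_{c_1},\quad G_2=K_{c_2},\quad G_3=K_{c_1}*K_{c_2}.
$$
These are the variances of LMNP, because the symmetry of $K$ gives $\int G_3^2=c_2^{-1}\int(K*K)(t)\,(K*K)(c_1t/c_2)\,dt$.

**Theorem 3.** *Assume (B1)–(B5). For fixed regular points $u_j\in S_j$,*
$$
\left(n^{2/5}\,\frac{\bar f_j(u_j)-f_j(u_j)}{f_j(u_j)}\right)_{j=1}^3\ \xrightarrow{\ d\ }\ N\Bigl((\beta_j(u_j))_{j=1}^3,\ \operatorname{diag}(\sigma_j^2(u_j))\Bigr).
$$
*Moreover, $\|\bar f_j-f_j\|=O_p(n^{-2/5}\sqrt{\log n})$. Both statements also hold for $\hat f_j$, and the bound in Theorem 2 is $O_p(n^{-4/5}\log n)$.*

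**Remark 2.** This contains Theorem 4 of LMNP. Condition (B3) is their (A6) with (A7)(ii). We need neither (A7)(i) nor $\alpha>1/2$, and we improve their linearization error $O_p(n^{-3/5}\log n)$.

Condition (B5)(b) is the pilot hypothesis of their Theorem 3, at the rate they specify for (3.2) and use in their proof. They attribute that rate to standard theory. We list it explicitly because rates of local polynomial estimators depend on the geometry of the domain (Bertin, Klutchnikoff and Ouimet, 2023). Appendix A.5 shows that the theorem can fail if (B5) is simply dropped, even under all of their (A1)–(A7).

Condition (B5)(a) holds if $K(0)>0$ and $S$ is a finite union of convex sets with nonempty interior. Indeed, shrinking a disc in a convex piece toward $p$ gives a disc of radius $ch_1$ in $S$ on which $k(\cdot-p)\ge ch_1^{-2}$.

## Appendix

### A.1. Proof of Theorem 1

Let $\psi(s)=\delta_3(Js-\lfloor Js\rfloor)$. This function is locally integrable and has period $1/J$. Near any $(x_0,y_0)\in S^\circ$ we have
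$$
\delta_1(x)+\delta_2(y)+\psi(x+y)=0
$$
in the sense of distributions. Applying $\partial_x\partial_y$ shows that $\psi''=0$ near $x_0+y_0$. Every real number equals such a sum modulo $1/J$, so $\psi''=0$ on $\mathbb R$. Thus $\psi$ is a.e. affine and, being periodic, a.e. constant.

Applying $\partial_x$ now gives $\delta_1'=0$ near every point of the interval $S_1^\circ$, so $\delta_1$ is a.e. constant. The same holds for $\delta_2$. ∎

### A.2. Proof of Theorem 2

Write $\langle g\rangle=\vartheta^{-1}\int_Sfg$, $P_jg=M_j(fg)/f_{w,j}$ and $P=(P_1,P_2,P_3)$. By Fubini's theorem, $P_j$ is conditional expectation given $\pi_j$ under the density $f/\vartheta$ on $S$. In particular $\langle P_jg\rangle=\langle g\rangle$. Since $\hat\mu=P(\hat f/f-1)$, the number $m=\langle\hat\mu_j\rangle$ does not depend on $j$.

For a triple $\delta$ define
$$
\Sigma\delta=\delta_1+\delta_2+\delta_3,\qquad N\delta=\Bigl(\int_{S_1}f_1\delta_1,\ \int_{S_2}f_2\delta_2,\ 0\Bigr),\qquad H=P\Sigma+N,
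$$
where $N\delta$ is regarded as a triple of constant functions. We make two claims, proved below.

(i) $Pg+N\delta=0$ if and only if $Pg=0$ and $N\delta=0$.

(ii) $H$ is invertible on the space of bounded measurable triples, and $\|H^{-1}\mu-\mu\|\le C\|\mu\|_1$.

*The linear system.* Apply $\langle\cdot\rangle$ to the first line of (4.1). This shows that the last constraint is equivalent to $d_j=-m$. So (4.1) says that $P\Sigma\delta=\hat\mu-m$ and $N\delta=0$. By (i), this is the single equation $H\delta=\hat\mu-m$. By (ii), its solution has the form
$$
\bar\delta=\hat\mu+R\hat\mu,\qquad \|R\mu\|\le C\|\mu\|_1,\tag{A.1}
$$
where $R\mu=H^{-1}(\mu-\langle\mu_3\rangle)-\mu$ is a fixed linear operator. Likewise $\beta=\mu^B+R\mu^B$.

*The nonlinear system.* Substitute $\hat f_j=f_j(1+\delta_j)$ for $j=1,2$ and $\hat f_3=\rho f_3(1+\delta_3)$. Then
$$
\hat f_1\hat f_2\hat f_3=\rho f\,\{1+\Sigma\delta+Q(\delta)\},\qquad Q(\delta)=\delta_1\delta_2+\delta_1\delta_3+\delta_2\delta_3+\delta_1\delta_2\delta_3 .
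$$
Let $e=\|\hat\mu\|\le1/2$, and note that $|m|\le e$. Averaging as before shows that the last constraint in (3.1) is equivalent to $\hat\theta_j=\rho/(1+m)$. The remaining equations are $P\{\Sigma\delta+Q(\delta)\}=(\hat\mu-m)/(1+m)$ and $N\delta=0$. By (i) and (ii), they are equivalent to
$$
\delta=\frac{\bar\delta}{1+m}-H^{-1}PQ(\delta).\tag{A.2}
$$

Let $\Lambda$ be the norm of $H^{-1}$, and put $t=8\Lambda e$. The first term on the right of (A.2) has norm at most $t/2$. If $t\le1$, the second term is $9\Lambda t$-Lipschitz on the ball $\|\delta\|\le t$, and it vanishes at $0$. For small $e$, the right side is therefore a contraction of this ball into itself. Its fixed point gives a positive solution of (3.1), with
$$
\|\delta-\bar\delta\|\le |m|\,t/2+9\Lambda t^2\le Ce^2 .
$$
Also $\hat\theta_j-\rho\bar\theta_j=\rho m^2/(1+m)$, and $\rho\le1/\vartheta$. This proves the stated bound.

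*Uniqueness.* By (3.1), the components of any bounded nonnegative solution are bounded away from zero. Let $g$ and $g'$ be the products of the components of two such solutions. Both solutions have $\hat\theta_j=\rho/(1+m)$, so $M_jg=M_jg'$ for each $j$. Since $\log g-\log g'$ is a sum of bounded functions of the $\pi_j$,
$$
\int_S(g-g')(\log g-\log g')=0 .
$$
Hence $g=g'$ a.e. By (B2) and the constraints, the components agree a.e. They then agree everywhere, because (3.1) expresses each component through integrals of the other two.

*Proof of claim (i).* Averaging the $j$th component of $Pg+N\delta=0$ gives $\langle g\rangle+(N\delta)_j=0$. The case $j=3$ gives $\langle g\rangle=0$. Hence $N\delta=0$, and then $Pg=0$. The converse is trivial.

*Proof of claim (ii).* Write $H=I+V$, so that $(V\delta)_j=\sum_{j'\ne j}P_j\delta_{j'}+(N\delta)_j$. The set $\ell_j(u)\cap[0,1]^2$ splits into a bounded number of segments, on each of which $\pi_{j'}$ is affine in the parameter with slope $\pm1$ or $J$. By a change of variable and (B1), $V$ is an integral operator with bounded kernel. Hence $\|V\delta\|\le C\|\delta\|_1$, and $V$ is compact on $L^2=\prod_jL^2(S_j)$.

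Suppose that $H\delta=0$ in $L^2$. The proof of (i) gives $P\Sigma\delta=0$ a.e. and $N\delta=0$. Therefore
$$
\langle(\Sigma\delta)^2\rangle=\sum_j\langle\delta_j\,P_j\Sigma\delta\rangle=0 .
$$
By (B2), the $\delta_j$ are constants with sum zero, and $N\delta=0$ makes them all zero.

The Fredholm alternative states that $I+V$ has a bounded inverse whenever $V$ is compact and $I+V$ is injective (Brezis, 2011, Theorem 6.6). So $H^{-1}$ is bounded on $L^2$. For bounded $\mu$, exactly one version of $\delta=H^{-1}\mu$ satisfies $\delta=\mu-V\delta$ at every point. For this version,
$$
\delta-\mu=-V\mu+VH^{-1}V\mu ,
$$
and both terms on the right have supremum norm at most $C\|\mu\|_1$. ∎

### A.3. Proof of Theorem 3 under (B5)(a)

Put $h=n^{-1/5}$. We measure the effect of the boundary of $S$ by
$$
\eta(p)=\int k(v)\,|1_S(p+v)-1_S(p)|\,dv\ \le 1,\qquad p\in\mathbb R^2 .
$$
At every regular point $u$,
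$$
\int_{\ell_j(u)}\eta\ \longrightarrow\ 0.\tag{A.3}
$$
To see this, note that a small shift $v$ carries $\ell_j(u)$ to $\ell_j(u')$ and translates the parameter by some $\tau$, where $|u'-u|+|\tau|\le C|v|$. Thus
$$
\int_{\ell_j(u)}|1_S(\cdot+v)-1_S|\le\operatorname{mes}[F_j(u')\triangle F_j(u)]+\operatorname{mes}[(F_j(u)+\tau)\triangle F_j(u)] .
$$
As $v\to0$, the first term vanishes by (B3), and the second by continuity of translation in $L^1$. This proves (A.3).

Let $\mathbf A_0=\operatorname{diag}(1,\nu_2,\nu_2)$. For $p,p'\in S$, the definition of $\mathbf A$ gives $|\mathbf A(p)-\mathbf A_0|\le C\eta(p)$ and $|\mathbf A(p)-\mathbf A(p')|\le C|p-p'|/h$. By (B5)(a),
$$
\mathbf v(p)\text{ is a bounded Lipschitz function of }\mathbf A(p),\text{ with value }\mathbf e_1\text{ at }\mathbf A_0.\tag{A.4}
$$
It follows that, for $p,p'\in S$,
$$
|\mathcal K(p,q)|\le Ck(q-p),\tag{A.5}
$$
$$
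|\mathcal K(p,q)-\mathcal K(p',q)|\le Ch^{-3}|p-p'|,\tag{A.6}
$$
$$
\int_{\mathbb R^2}|\mathcal K(p,q)-k(q-p)|\,dq\le C\eta(p).\tag{A.7}
$$
We also record a consequence of (B3). If $g$ is Lipschitz on $S$, and $u,u'$ lie in one cell, then
$$
|M_jg(u)-M_jg(u')|\le C(\|g\|+\operatorname{Lip}g)\,|u-u'|^\alpha.\tag{A.8}
$$

*Step 1: the bias.* The kernel $\mathcal K$ reproduces affine functions, so
$$
E\hat f(p)-f(p)=\int\mathcal K(p,q)\,\{f(q)-f(p)-\nabla f(p)^\top(q-p)\}\,dq ,
$$
where $f$ denotes the smooth extension in (B4). The term in braces is $O(h^2)$ on the support of $k(\cdot-p)$. Replacing $\mathcal K$ by $k$ through (A.7) and using Taylor's formula, we get
$$
E\hat f(p)-f(p)=h^2\{f^B(p)+O(\eta(p))+o(1)\}
$$
uniformly on $S$. Hence $h^{-2}E\hat\mu$ is uniformly bounded. By (A.3), it converges to $\mu^B$ at regular points, and therefore in $L^1$. By (A.1), $h^{-2}(I+R)E\hat\mu\to\beta$ at regular points.

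*Step 2: reduction to one dimension.* Write $\mathbb D_ng=n^{-1}\sum_i\{g(Z_i)-Eg(Z_i)\}$, and set
$$
L_j(u,q)=\frac{M_j[\mathcal K(\cdot,q)](u)}{f_{w,j}(u)},\qquad
\xi_j(u,q)=\frac{1_S(q)}{f_{w,j}(u)}\int_{\ell_j(u)}k(q-\cdot) .
$$
Then $(\hat\mu_j-E\hat\mu_j)(u)=\mathbb D_nL_j(u,\cdot)$, and $|L_j|\le C\xi_j$ by (A.5). For $q=(x,y)$ and $j=1,2,3$, the integral in $\xi_j$ equals, respectively,
$$
K_{h_1}(x-u),\qquad K_{h_2}(y-u),\qquad \sum_l(K_{h_1}*K_{h_2})\bigl(x+y-(u+l)/J\bigr).\tag{A.9}
$$
Thus $\xi_j\le C/h$. Moreover, when either argument is fixed, $\xi_j$ vanishes outside a set of measure $O(h)$ in the other.

In particular, $\|L(\cdot,q)\|_1\le C$ for every $q$. By (A.1), the functional $\mu\mapsto(R\mu)_j(u)$ is integration against a bounded function. So $\{R(\hat\mu-E\hat\mu)\}_j(u)$ is an average of independent, centered, uniformly bounded variables. It is therefore $O_p(n^{-1/2})=o_p(h^2)$.

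Next we replace $L_j$ by $\xi_j$. On $\ell_j(u)\cap S$ we use (A.7), and at points $p\notin S$ we use $\int_Sk(q-p)\,dq=\eta(p)$. For regular $u$ this gives
$$
\int_S|L_j(u,q)-\xi_j(u,q)|\,dq\le C\int_{\ell_j(u)}\eta=o(1).
$$
The integrand is $O(1/h)$, so $\mathbb D_n(L_j-\xi_j)(u,\cdot)$ has variance $o(1/(nh))=o(h^4)$. Combining these facts with Step 1 and (A.1),
$$
h^{-2}\bar\delta_j(u_j)=\beta_j(u_j)+h^{-2}\,\mathbb D_n\xi_j(u_j,\cdot)+o_p(1).\tag{A.10}
$$

*Step 3: normality.* Abbreviate $\xi_j=\xi_j(u_j,Z_1)$. The three sums in (A.10) have independent centered summands of size $O(h^2)$, and their covariances are $h\operatorname{cov}(\xi_j,\xi_{j'})$.

We have $E\xi_j=O(1)$. Also $E\xi_j\xi_{j'}=O(1)$ for $j\ne j'$, because strips of width $O(h)$ in two different directions meet in area $O(h^2)$. For large $n$ the terms of the sum in (A.9) have disjoint supports, so
$$
hE\xi_3^2=\frac{h}{f_{w,3}(u_3)^2}\int(K_{h_1}*K_{h_2})(s)^2\,f_{w,3}(u_3+Js)\,ds\ \longrightarrow\ \sigma_3^2(u_3).
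$$
Here $f_{w,3}$ is continuous at $u_3$ by (A.8). For $j=1,2$, the same formula holds with integrand $K_{h_j}(s)^2f_{w,j}(u_j+s)$, and the limit is $\sigma_j^2(u_j)$. Lindeberg's theorem now gives the stated joint limit.

*Step 4: the uniform rate.* We have $|L_j|\le C/h$ and $EL_j(u,Z_1)^2\le C/h$ for every $u\in S_j$. For fixed $b$ and large $n$, Bernstein's inequality gives
$$
\Pr\bigl\{|\mathbb D_nL_j(u,\cdot)|>bh^2\sqrt{\log n}\bigr\}\le2n^{-cb^2},
$$
where $c$ does not depend on $u$ or $b$.

Take a grid of mesh $n^{-1/\alpha}$ in each cell, and add the finitely many points that are not regular. By (A.6) and (A.8), moving $u$ to the nearest grid point in its cell changes $L_j$ by $O(h^{-3}/n)=O(h^2)$. A union bound with large $b$, together with Step 1, gives
$$
\|\hat\mu\|=O_p(h^2\sqrt{\log n}).
$$
By (A.1), the same rate holds for $\bar\delta$. The assertions about $\hat f_j$ follow from Theorem 2 and $\rho-1=O_p(n^{-1/2})$. ∎

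### A.4. Proof of Theorem 3 under (B5)(b)

Let $\lambda(p)$ be the smallest eigenvalue of $\mathbf A(p)$. Put $D_n=\{p\in S:\lambda(p)<\gamma\}$, where $\gamma\le\nu_2$ is chosen by Lemma 1 below. Let $\chi(p)=\varphi(\lambda(p))$, where $\varphi$ is $0$ on $[0,\gamma/2]$, $1$ on $[\gamma,\infty)$, and linear in between.

Replace $\hat f$ by $f+\chi(\hat f-f)$. By the lemma, this changes $\hat\mu$, and hence $\bar\delta$, uniformly by $O_p(n^{1/20}h\varepsilon_n)=o_p(h^2)$. In the kernel $\mathcal K$, the replacement turns $\mathbf v$ into $\chi\mathbf A^{-1}\mathbf e_1$, which satisfies (A.4). Both sides of the first identity in Step 1 are multiplied by $\chi(p)$. So Appendix A.3 applies without further change. ∎

**Lemma 1.** *Assume (B1), (B4) and (B5)(b). If $\gamma>0$ is small enough, then for all large $n$ the set $D_n$ is covered by at most $n^{1/20}$ discs of radius $Ch$.*

*Proof.* We show that windows around points of $D_n$ contain few observations, and that many such windows would contradict (b). The tools are symmetrization and a lower bound for sums with random signs, both standard; see Ledoux and Talagrand (1991).

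Let $W_p=\{q\in S:k(q-p)>0\}$, and let $W'_p\subset[-1,1]^2$ be this window after centering and rescaling. If $p\in D_n$, there is a unit vector $(b_0,b_1,b_2)$ such that
$$
\int_{W'_p}(b_0+b_1s+b_2t)^2K(s)K(t)\,ds\,dt<\gamma .
$$
Outside a set of area $\sqrt\gamma$, each point of $W'_p$ therefore satisfies $0<K(s)K(t)\le\gamma^{1/4}$ or $|b_0+b_1s+b_2t|\le\gamma^{1/8}$. Both sets have area tending to zero with $\gamma$, uniformly in the unit vector. Hence $\Pr(Z_1\in W_p)\le\omega h^2$, where $0<\omega=\omega(\gamma)\to0$ as $\gamma\to0$.

Suppose that, for infinitely many $n$, the set $D_n$ contains $r=\lceil n^{1/20}\rceil$ points $p_s$ with disjoint windows. Take an independent copy $(Z_i')$ of the sample, with pilot $\hat f'$. Put
$$
a_{si}=\frac{\mathcal K(p_s,Z_i)}{n},\qquad a'_{si}=\frac{\mathcal K(p_s,Z'_i)}{n},\qquad I_s=\Bigl\{i:Z_i\in W_{p_s},\ Z_i'\notin\bigcup_{s'}W_{p_{s'}}\Bigr\}.
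$$
Let $f_0=\inf_Sf$ and $B=2\omega nh^2$. With probability tending to one, for all $s$,
$$
|I_s|\le B,\qquad \sum_{i\in I_s}|a_{si}|\ge f_0/4.\tag{A.11}
$$
Indeed, by Chebyshev's inequality the first bound fails with probability at most $r/(\omega nh^2)\to0$. For the second, (b) gives $\sum_i|a_{si}|\ge\hat f(p_s)\ge f_0/2$ for all $s$, with probability tending to one. Given the first sample, the condition on $Z_i'$ discards each index with probability at most $r\omega h^2$. By Markov's inequality, the probability that any of these sums loses more than half its value is at most $2r^2\omega h^2\to0$.

Let $\epsilon_i$ be independent random signs. The differences $\hat f(p_s)-\hat f'(p_s)$ have the same joint law as $T_s=\sum_i\epsilon_i(a_{si}-a'_{si})$. Condition on two samples satisfying (A.11), and on the signs outside $\bigcup_sI_s$. The $T_s$ are then independent, and each equals a constant plus $\sum_{i\in I_s}\epsilon_ia_{si}$.

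A sum $U$ of real numbers with random signs satisfies $EU^4\le3(EU^2)^2$. By the Paley–Zygmund inequality and symmetry, $U\ge\frac12(EU^2)^{1/2}$ with probability at least $3/32>\exp(-3)$. Split $I_s$ into $g=\lfloor(\log n)/100\rfloor$ groups of size at most $2B/g$, and apply this to each group. By the Cauchy–Schwarz inequality and (A.11), with probability at least $n^{-3/100}$,
$$
\sum_{i\in I_s}\epsilon_ia_{si}\ \ge\ \tau_n:=\frac{f_0}{8}\sqrt{\frac g{2B}}\ \sim\ \frac{f_0\,\varepsilon_n}{160\sqrt\omega}.
$$
By symmetry, $|T_s|\ge\tau_n$ with at least this probability, whatever the constant. Since $rn^{-3/100}\to\infty$, it follows that $\Pr(\|\hat f-\hat f'\|\ge\tau_n)\to1$ along the subsequence. This contradicts (b) when $\omega$ is small.

So, for large $n$, a maximal family of points of $D_n$ with disjoint windows has fewer than $r$ members. Every point of $D_n$ lies within $Ch$ of one of them. ∎

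### A.5. Condition (B5) cannot be dropped

Take $J=2$, $K(0)>0$ and $h_1=h_2=h$. For a rapidly increasing sequence $(n_i)$, let $f$ be uniform on the union $S$ of the frame $[0,1]^2\setminus(1/3,2/3)^2$ and the rhombi
$$
\Delta_i=\bigl\{(x,y):\ n_i^{0.64}\,|x-\tfrac12|+n_i^{0.38}\,|y-\tfrac12-10^{-i}|\le1\bigr\},\qquad i\ge1 .
$$
In each of the three directions, the endpoints of the sections of $\Delta_i$ are Hölder continuous with exponent $0.55$ and constant $O(n_i^{-0.028})$. These constants are summable, and the frame supplies the other geometric conditions. So (A1)–(A7) of LMNP hold, as do (B1)–(B4).

Let $n=n_i$. The rhombi with index at least $i$ have total area $O(n^{-1.02})$, and their distance from the rest of $S$ is much larger than $h$. With probability tending to one they contain no observation. Then $\hat f=0$ on them, and they contribute at most $-cn^{-0.38}$ to $\hat\mu_1(1/2)$.

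The rest of $S$ is a finite union of convex sets, on which $\hat f$ is unbiased. By Remark 2 and the bound $EL_1^2\le C/h$, its contributions to $\hat\mu_1(1/2)$ and $\hat\mu_1(1/4)$ have variance at most $C_in^{-4/5}$. The constant $C_i$ depends only on $n_1,\dots,n_{i-1}$, so we may choose $n_i$ with $\log n_i\ge C_i$.

It follows that $|\hat\mu_1(1/2)-\hat\mu_1(1/4)|\ge cn^{-0.38}/2$ with probability tending to one. Since $\hat\mu-m=H\bar\delta$ and $H$ is bounded, $\|\bar\delta\|$ is at least of order $n^{-0.38}$ along $(n_i)$. The uniform rate in Theorem 3 therefore fails.
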